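\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\Sg}{\Sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\tg}{\tilde g}
\newcommand{\tn}{\tilde\nabla}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Positivity of the tension for static Kaluza--Klein black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{120mm}
\begin{center}{\bf Abstract}\end{center}
We consider static solutions of the Einstein--Maxwell equations which are asymptotic to Minkowski space times a circle. Under the usual condition on the spin structure, we show that the gravitational tension is nonnegative in the presence of any number of horizons, degenerate or not. This answers, for static solutions, a question left open by Traschen. We also show that the tension vanishes only for flat space and for periodic Majumdar--Papapetrou arrays. Both results hold in every spacetime dimension at least five, require no spatial symmetry, and extend to the total tension of a toroidal compactification.
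\end{minipage}
\end{center}

\section{Introduction}

This paper is concerned with the static Einstein--Maxwell system
\begin{equation}\label{sys}
\begin{cases}
\Delta V=\dfrac{|\nabla\phi|^2}{V}+\dfrac{\sigma V}{n-1},\qquad \dv\Big(\dfrac{\nabla\phi}{V}\Big)=0,\\[3mm]
\Ric=\dfrac{\nabla^2V}{V}+\dfrac{|\nabla\phi|^2g-(n-1)\,d\phi^2}{(n-2)V^2}+P+\dfrac{\varrho-\tr P}{n-1}\,g,
\end{cases}
\end{equation}
in the interior of a connected Riemannian manifold $(\Sg^n,g)$, where $V>0$. The spacetime metric is $-V^2dt^2+g$, and $\phi$ is the normalized electric potential. The function $\varrho$ and the symmetric tensor $P$ are $8\pi$ times the energy density and the stress of all other sources, and
$$\sigma:=(n-2)\varrho+\tr P.$$
The main case is already the vacuum, where $\phi$, $\varrho$ and $P$ vanish.

We are interested in solutions which approach the flat product $(\R^m\times T^k,g_0)$ at infinity. Here $m\ge3$, $k\ge1$, $n=m+k$ and $T^k=\R^k/\Lambda$. We use coordinates $(x^i,z^a)$ on the two factors, let Greek indices run over both, sum over repeated indices, and put $r=|x|$. We call $(\Sg,g,V,\phi)$ a {\it Kaluza--Klein solution} if (\ref{sys}) and the following conditions hold.

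\begin{itemize}
\item[$(H_1)$] Outside a compact set containing $\partial\Sg$, the manifold consists of one end $\E=\{r\ge r_0\}\times T^k$ and finitely many cylindrical ends. For some $\tau>\frac{m-2}{2}$, the derivatives of order $j\le2$ of $h:=g-g_0$, $V-1$ and $\phi$ are $O(r^{-\tau-j})$ on $\E$, and $\varrho=O(r^{-2\tau-2})$.

\item[$(H_2)$] On $\partial\Sg$ we have $V=0$ and $\nabla V\ne0$. The even extensions of $g$ and $\phi$ and the odd extension of $V$ are smooth on the double of $\Sg$.

\item[$(H_3)$] Each cylindrical end has the form $[0,\infty)\times Y$, with $Y$ closed and connected. There $g$ is uniformly equivalent to a product $ds^2+g_Y$, $C^{-1}e^{-s}\le V\le Ce^{-s}$, and $\phi$ is bounded.

\item[$(H_4)$] The eigenvalues of $P$ lie in $[-\varrho,\varrho]$, and $-(n-2)\varrho\le\tr P\le0$.
\end{itemize}

Condition $(H_2)$ describes non-degenerate (bifurcate) horizons and $(H_3)$ describes degenerate ones. Either kind may be absent. Condition $(H_4)$ allows magnetic fields, for which $\tr P=(4-n)\varrho$, and massless scalar fields, for which $\tr P=(2-n)\varrho$.

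When $k=0$, static black holes are completely understood, thanks to \cite{BM,Ru,MA,Ch,CT} in spacetime dimension four and to \cite{GIS,KL,Lu} in higher dimensions. Under their respective regularity assumptions, these works give the following.\\

\noindent{\bf Theorem A.} {\it An asymptotically flat static black hole solution of the Einstein--Maxwell equations is a Reissner--Nordstr\"om solution or a Majumdar--Papapetrou solution.}\\

No such list is available when $k\ge1$. Besides the product of a Schwarzschild solution with a circle, perturbative and numerical studies find non-uniform black strings \cite{Gu,Wi} and black holes localized on the circle \cite{Ha}. These solutions are distinguished by a second charge at infinity, the {\it tension}. It was introduced in \cite{TF,TZ} as the conserved quantity associated with translations along the compact directions; see also \cite{HO2,KSP}.

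To define it, write $\oint f$ for the limit as $\rho\to\infty$ of the $g_0$-integral of $f$ over $\{r=\rho\}$, and set
$$A=\oint(\partial_jh_{ij}-\partial_ih_{jj})\frac{x^i}{r},\qquad B=2\oint\partial_rV,\qquad Z_{ab}=\oint\partial_rh_{ab},\qquad Z=Z_{aa}.$$
These limits exist by Lemma \ref{l21}. The mass, the electric charge and the tension tensor are given by
\begin{gather}
16\pi M=A-Z,\qquad Q=-\frac{n-1}{8\pi(n-2)}\oint\partial_r\phi,\label{MQ}\\
16\pi\Theta_{ab}=(A-B-Z)\delta_{ab}+Z_{ab}.\label{Theta}
\end{gather}
We call $\Theta:=\Theta_{aa}$ the {\it total tension}. For a circle of length $L$ we have $\Theta=L\mathcal T$, where $\mathcal T$ is the tension of \cite[(23)]{Tr}, and $\Theta/M$ is the coordinate used in the phase diagram of Harmark and Obers \cite{HO1}.

A basic problem is {\it whether the tension must be nonnegative}. Physically, this asks whether static black holes on a circle always pull it together. Traschen studied the problem by a spinor method, assuming a suitable foliation and the solvability of a Dirac equation on its leaves.\\

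\noindent{\bf Theorem B.} (\cite{Tr}) {\it Consider a spacetime without horizons which carries a parallel spinor at infinity. Then the tension is the sum of a nonnegative gravitational term and a term linear in the stress-energy tensor.}\\

A horizon adds a boundary term to her identity, and she explicitly left that case open. Shiromizu, Ida and Tomizawa \cite{SIT} treated horizons for the mass, following \cite{GHHP}, and treated gauge fields for the tension. Their formula for the tension still has no horizon term. The bound $\mathcal T\ge0$ for static black holes has nevertheless been quoted since \cite{HO1} as one edge of the phase diagram. We know of no earlier proof of it.

Our aim is to prove this bound and to determine when it is attained. As in Theorem B, we need a spinor at infinity:
\begin{itemize}
\item[$(S)$] $\Sg$ has a spin structure which restricts on $\E$ to the trivial one, that is, the one to which the coordinate frame lifts.
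\end{itemize}
This holds whenever $\Sg$ is the exterior of some horizons in $\R^m\times T^k$. In particular it holds for the topology of black strings and of localized black holes.

\begin{theorem}\label{th1}
Every Kaluza--Klein solution with property $(S)$ satisfies
\begin{equation}\label{main}
0\le\Theta\le(n-2)\big(M-|Q|\big).
\end{equation}
\end{theorem}

To describe the case of equality, let $G(y)=\sum_{\lambda\in\Lambda}|y+\lambda|^{2-n}$ for $y\in\R^m\times T^k$. Given distinct points $y_1,\dots,y_l$ and numbers $\mu_1,\dots,\mu_l>0$, put
\begin{equation}\label{MP}
H=1+\sum_{j=1}^l\mu_jG(\cdot-y_j),\qquad g=H^{\frac2{n-2}}g_0,\qquad V=\frac1H,\qquad\phi=\pm(1-V).
\end{equation}
These are the periodic Majumdar--Papapetrou arrays of Myers \cite{My}. They solve (\ref{sys}) with $\varrho=0$ and $P=0$ on the complement of the points $y_j$, and $l=0$ gives flat space.

\begin{theorem}\label{th2}
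A Kaluza--Klein solution with property $(S)$ and $\Theta=0$ is isometric to one of the solutions (\ref{MP}). Conversely, the solutions (\ref{MP}) have $\Theta=0$ and $M=|Q|$.
\end{theorem}

Thus the tension is strictly positive as soon as there is one non-degenerate horizon. Moreover, (\ref{main}) shows that the arrays (\ref{MP}) are the only solutions with property $(S)$ and $M=|Q|$. In vacuum we obtain the following.

\begin{corollary}\label{cor}
Consider a vacuum Kaluza--Klein solution with property $(S)$ and without cylindrical ends. Suppose that $\partial\Sg$ is nonempty, and that its components have areas $\mathcal A_j$ and surface gravities $\kappa_j$. Then
$$0<\frac{\Theta}{M}<n-2\qquad\text{and}\qquad\frac1{8\pi}\sum_j\kappa_j\mathcal A_j<\frac{n-2}{n-1}\,M.$$
\end{corollary}

We do not estimate the horizon term in Traschen's identity. Instead we observe that {\it the total tension is $n-2$ times the mass of a conformal metric on the doubled exterior}. The doubling is due to Bunting and Masood-ul-Alam \cite{BM}, and the conformal factor is that of \cite{Ru,MA,GIS}; magnetic fields were included in \cite{KL}. For $k=0$ the mass of this metric vanishes identically, which is the source of Theorem A. For $k\ge1$ it does not vanish, and its sign is the information we are after.

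Two questions remain open. For $k\ge2$ we control only the trace of $\Theta_{ab}$, and we do not know whether the tensor itself is nonnegative. Also, $(S)$ excludes Kaluza--Klein bubbles, in which the circle bounds a disc. The positive mass theorem fails for such topologies \cite{W2}, and our proof of $\Theta\ge0$ does not apply to them.

Section 2 expresses the tension through two masses. Section 3 contains the pointwise estimates, which give the upper bound in (\ref{main}). The lower bound is proved in Section 4, and Theorem \ref{th2} in Section 5. The letter $C$ stands for positive constants which may change from line to line.

\section{An identity at infinity}

Here we use only the equations on $\E$. Define the Komar mass by
\begin{equation}\label{komar}
M_K:=\frac{n-1}{8\pi(n-2)}\oint\partial_rV=\frac{n-1}{16\pi(n-2)}\,B.
\end{equation}
For $k=0$ it equals $M$ by a theorem of Beig \cite{Be}. The next lemma measures the difference for $k\ge1$. In vacuum and for $k=1$ it amounts to the Smarr formula of \cite{HO1,KSP}, which was derived there from an explicit expansion of the metric.

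\begin{lemma}\label{l21}
The limits $A$, $B$, $Z_{ab}$ and $Q$ exist, and
\begin{equation}\label{smarr}
\Theta=(n-2)(M-M_K).
\end{equation}
\end{lemma}

\begin{proof}
Write $\simeq$ for equality up to $O(r^{-2\tau-2})$, and recall that $2\tau+2>m$. By (\ref{sys}), $(H_1)$ and $(H_4)$,
\begin{gather*}
\partial_\gamma\partial_\gamma V\simeq0,\qquad\partial_\gamma\partial_\gamma\phi\simeq0,\\
\tfrac12\big(\partial_\gamma\partial_\alpha h_{\beta\gamma}+\partial_\gamma\partial_\beta h_{\alpha\gamma}-\partial_\gamma\partial_\gamma h_{\alpha\beta}-\partial_\alpha\partial_\beta h_{\gamma\gamma}\big)\simeq\partial_\alpha\partial_\beta V.
\end{gather*}
We average over $T^k$ and denote averages by a bar. Every term containing a derivative along the torus disappears. If $\Delta_0$ is the Laplacian of $\R^m$, we get
$$\Delta_0\bar V\simeq0,\qquad\Delta_0\bar\phi\simeq0,\qquad\Delta_0\bar h_{ab}\simeq0.$$
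The error terms are integrable, so $B$, $Q$ and $Z_{ab}$ exist.

Let $R'_{ij}$ be the linearized Ricci tensor of the perturbation $(\bar h_{ij})$ of $\R^m$, and let
$$R'=R'_{ii}=\partial_i(\partial_j\bar h_{ij}-\partial_i\bar h_{jj}).$$
The $ij$-components of the averaged equation read $R'_{ij}\simeq\partial_i\partial_jf$, where $f=\bar V+\frac12\bar h_{aa}$. Since $\Delta_0f\simeq0$, it follows that
\begin{equation}\label{einstein}
R'_{ij}-\tfrac12R'\delta_{ij}\simeq\partial_i\partial_jf-\Delta_0f\,\delta_{ij}.
\end{equation}
Extend $\bar h_{ij}$ and $f$ smoothly to $\R^m$. Both sides of (\ref{einstein}) are then divergence free, with traces $-\frac{m-2}2R'$ and $-(m-1)\Delta_0f$. We contract (\ref{einstein}) with $x^ix^j/r$, integrate over $\{|x|=\rho\}$ and apply the divergence theorem. This gives
$$\frac{m-2}2\int_{|x|<\rho}R'=(m-1)\int_{|x|<\rho}\Delta_0f+O(\rho^{m-2\tau-2}).$$
Hence $A$ exists and $(m-2)A=(m-1)(B+Z)$.

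Put $J=A-B-Z$. The last identity says that $B+Z=(m-2)J$. Therefore
$$16\pi\Theta=kJ+Z=(n-2)J-B.$$
On the other hand, (\ref{MQ}) and (\ref{komar}) give $16\pi(M-M_K)=J-\frac B{n-2}$. This proves (\ref{smarr}).
\end{proof}

\section{Pointwise estimates and the conformal factor}

This section does not use $(S)$. Define
$$f_\pm:=1+V\pm\phi,\qquad F:=\frac{\nabla\phi}{V}.$$
By $(H_4)$ we have $0\le\sigma\le(n-2)\varrho$. From (\ref{sys}) we obtain
\begin{gather}
\Delta f_\pm=\pm F\cdot\nabla f_\pm+\frac{\sigma V}{n-1},\label{lapf}\\
\dv(V\nabla f_\pm)=|\nabla f_\pm|^2+\frac{\sigma V^2}{n-1}\ge0.\label{divf}
\end{gather}
Taking the trace in (\ref{sys}) gives the scalar curvature
\begin{equation}\label{scal}
R=\frac{n-1}{n-2}|F|^2+2\varrho\ge0.
\end{equation}

Estimates of the following type are known in the asymptotically flat case; see \cite{Ch,KL}. The weighted form (\ref{divf}) lets us treat both kinds of horizon at once.

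\begin{lemma}\label{l31}
For each sign, either $f_\pm<2$ on $\Sg$, or $f_\pm\equiv2$ and $\partial\Sg=\emptyset$. In particular $|\phi|\le1-V$.
\end{lemma}

\begin{proof}
Fix a sign and $\e>0$, and let $v=\max\{f_\pm-2-\e,0\}$. This function is bounded and vanishes far out on $\E$. Let $\zeta_j$ be a cutoff which equals $0$ for $s\ge j+1$ on the cylindrical ends, equals $1$ outside the sets $\{s\ge j\}$, and has $|\nabla\zeta_j|\le C$.

Multiply (\ref{divf}) by $\zeta_j^2v$ and integrate. There is no boundary term, because $V=0$ on $\partial\Sg$. By the Cauchy--Schwarz inequality and $(H_3)$,
$$\int_\Sg V\zeta_j^2|\nabla v|^2\le4\int_\Sg Vv^2|\nabla\zeta_j|^2\le Ce^{-j}.$$
So $v$ is constant, hence zero. As $\e$ is arbitrary, $f_\pm\le2$.

By the strong maximum principle, either $f_\pm<2$ in the interior or $f_\pm\equiv2$. On $\partial\Sg$ the normal derivative of $\phi$ vanishes, since $\phi$ is even. The inward normal derivative of $f_\pm$ is therefore $|\nabla V|>0$, so $f_\pm<2$ on $\partial\Sg$.
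\end{proof}

\begin{corollary}\label{c31}
$M_K\ge|Q|$.
\end{corollary}

\begin{proof}
Let $a_\pm(\rho)$ be the mean value of $f_\pm-2$ on $\{r=\rho\}$. Then $a_\pm\le0$ and $a_\pm(\rho)\to0$. Moreover, $\rho^{m-1}a_\pm'(\rho)$ converges to a positive multiple of $M_K\mp Q$. A negative limit would give $a_\pm(\rho)=-\int_\rho^\infty a_\pm'>0$ for large $\rho$, which is impossible.
\end{proof}

Let $\hat\Sg$ be the double of $\Sg$ along $\partial\Sg$, or $\Sg$ itself if $\partial\Sg=\emptyset$. We extend $g$, $\phi$, $\varrho$, $P$ evenly and $V$ oddly. Then $(\hat\Sg,g)$ is connected and complete. The equations (\ref{sys}) are invariant under $V\mapsto-V$, so (\ref{lapf}) and (\ref{scal}) hold wherever $V\ne0$.

Lemma \ref{l31} implies that $f_\pm>0$ on $\hat\Sg$. Indeed, $f_\pm\ge2V>0$ in the interior of $\Sg$. On the second copy, including the boundary, $f_\pm$ is the reflection of $2-f_\mp>0$. Hence
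\begin{equation}\label{w}
w:=\frac12\sqrt{f_+f_-}=\frac12\sqrt{(1+V)^2-\phi^2}
\end{equation}
is smooth and positive on $\hat\Sg$.

Let $\mathcal L=-\frac{4(n-1)}{n-2}\Delta+R$ be the conformal Laplacian, and put
\begin{equation}\label{X}
X:=F-\nabla\log\frac{f_+}{f_-}.
\end{equation}

\begin{lemma}\label{l32}
Wherever $V\ne0$,
\begin{equation}\label{Lw}
\frac{\mathcal Lw}{w}\ge\frac{n-1}{n-2}|X|^2+(1-|V|)\varrho.
\end{equation}
Consequently $\mathcal Lw\ge0$ on $\hat\Sg$. On $\E$ we have $\mathcal Lw=O(r^{-2\tau-2})$.
\end{lemma}

\begin{proof}
Let $\omega=\nabla\log(f_+/f_-)$. By (\ref{lapf}),
\begin{align*}
\frac{\Delta w}{w}&=\frac12\Big(\frac{\Delta f_+}{f_+}+\frac{\Delta f_-}{f_-}\Big)-\frac14|\omega|^2\\
&=\frac12F\cdot\omega-\frac14|\omega|^2+\frac{V(1+V)\sigma}{(n-1)f_+f_-}.
\end{align*}
Together with (\ref{scal}), this yields the identity
$$\frac{\mathcal Lw}{w}=\frac{n-1}{n-2}|X|^2+2\varrho-\frac{4V(1+V)\sigma}{(n-2)f_+f_-}.$$
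The decay on $\E$ follows at once.

If $V<0$, the last term is nonnegative and (\ref{Lw}) is clear. If $V>0$, Lemma \ref{l31} gives $f_+f_-\ge(1+V)^2-(1-V)^2=4V$. Since $\sigma\le(n-2)\varrho$, the last term is then at least $-(1+V)\varrho$, and (\ref{Lw}) follows again. Finally, $\mathcal Lw\ge0$ on $\{V=0\}$ by continuity.
\end{proof}

\section{Nonnegativity of the tension}

From now on we assume $(S)$. The spin structure of $\Sg$ extends to the double $\hat\Sg$, and $\E$ always denotes the end of the first copy. The metric that we want to study is
$$\tg:=w^{\frac4{n-2}}g.$$
It need not be complete, so we approximate it. For $0<\e<1$ put
$$w_\e=(1-\e)w+\e,\qquad g_\e=w_\e^{\frac4{n-2}}g.$$
For a metric $\gamma$ on $\E$, let $M(\gamma)$ be the mass (\ref{MQ}) computed from $h=\gamma-g_0$. Derivatives along the torus integrate to zero, so
\begin{equation}\label{adm}
16\pi M(\gamma)=\oint(\partial_\beta h_{i\beta}-\partial_ih_{\beta\beta})\frac{x^i}{r}.
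\end{equation}

\begin{lemma}\label{l41}
The metric $g_\e$ is complete. Its scalar curvature $R_\e$ is nonnegative on $\hat\Sg$ and integrable on $\E$, and
\begin{equation}\label{masse}
M(g_\e)=\frac{\Theta}{n-2}+\e M_K.
\end{equation}
\end{lemma}

\begin{proof}
Completeness follows from $w_\e\ge\e$. We have
$$R_\e=w_\e^{-\frac{n+2}{n-2}}\big((1-\e)\mathcal Lw+\e R\big),$$
so the claims on $R_\e$ follow from Lemma \ref{l32} and (\ref{scal}).

On $\E$ we have $\partial_rw=\frac12\partial_rV+O(r^{-2\tau-1})$. Hence (\ref{adm}) gives
$$16\pi M(g_\e)=16\pi M-\frac{4(n-1)}{n-2}\oint\partial_rw_\e=16\pi\big(M-(1-\e)M_K\big).$$
Now (\ref{masse}) is a consequence of (\ref{smarr}).
\end{proof}

Next we apply Witten's argument \cite{W1}. It was adapted to ends of this kind in \cite{Da,Mi}, and to manifolds with further complete ends in \cite{BC}. We include the short variational form that we need.

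We identify the spinor bundles of conformal metrics in the usual isometric way. On $\E$ we use the orthonormal frame obtained from the coordinate frame by the symmetric square root of the metric. By $(S)$, this frame trivializes the spinor bundle over $\E$. Let $\psi_0$ be a constant spinor in this trivialization. Put $\eta=\chi\psi_0$, where $\chi$ is supported in the interior of $\E$ and equals $1$ for large $r$. If $\nabla^\e$ is the spin connection of $g_\e$, then
\begin{equation}\label{eta}
|\nabla^\e\eta|\le Cr^{-\tau-1}\quad\text{uniformly in }\e,
\end{equation}
and the right-hand side is square integrable on $\E$. Define
$$I_\e(\psi):=\int_{\hat\Sg}\Big(|\nabla^\e\psi|^2+\frac{R_\e}4|\psi|^2\Big)\,dv_{g_\e}.$$

\begin{lemma}\label{l42}
$\displaystyle\inf_{\xi\in C_c^\infty}I_\e(\eta+\xi)=4\pi M(g_\e)|\psi_0|^2$.
\end{lemma}

\begin{proof}
Let $D$ be the Dirac operator of $g_\e$, and let $\psi=\eta+\xi$. Integrating the Lichnerowicz formula $D^2=\nabla^*\nabla+R_\e/4$, we find
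$$I_\e(\psi)-\|D\psi\|_{L^2}^2=\lim_{\rho\to\infty}\int_{r=\rho}\operatorname{Re}\langle\psi_0,\nabla^\e_\nu\psi_0+\nu\cdot D\psi_0\rangle.$$
Witten's pointwise computation (see \cite[Appendix]{LP}) shows that, with $h=g_\e-g_0$, the integrand equals
$$\tfrac14(\partial_\beta h_{\alpha\beta}-\partial_\alpha h_{\beta\beta})\nu^\alpha|\psi_0|^2+O(|h||\partial h|).$$
The error is $O(r^{-2\tau-1})$ and does not contribute to the limit. By (\ref{adm}),
\begin{equation}\label{witten}
I_\e(\eta+\xi)=4\pi M(g_\e)|\psi_0|^2+\|D\eta+D\xi\|_{L^2}^2.
\end{equation}

Since $D\eta\in L^2$, it remains to show that $D(C_c^\infty)$ is dense in $L^2$. Let $\varphi\in L^2$ be orthogonal to this space. Then $\varphi$ is smooth and $D\varphi=0$. By completeness there are compactly supported cutoffs $\zeta_j\to1$ with $\sup|\nabla\zeta_j|\to0$. As $R_\e\ge0$,
$$\int|\nabla^\e(\zeta_j\varphi)|^2\le\int|D(\zeta_j\varphi)|^2=\int|\nabla\zeta_j|^2|\varphi|^2\to0.$$
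So $\varphi$ is parallel and has constant length. The volume of $\E$ is infinite, hence $\varphi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Since $I_\e\ge0$, Lemmas \ref{l41} and \ref{l42} give $\Theta\ge-(n-2)\e M_K$. Letting $\e\to0$, we obtain $\Theta\ge0$. The upper bound follows from (\ref{smarr}) and Corollary \ref{c31}.
\end{proof}

\section{Solutions with zero tension}

We now suppose that $\Theta=0$, and begin with the geometry of $\tg$.

\begin{lemma}\label{l51}
The metric $\tg$ is flat, and $\hat\Sg$ carries a global $\tg$-parallel orthonormal coframe $\theta=(\theta^1,\dots,\theta^n)$.
\end{lemma}

\begin{proof}
Fix $\psi_0$ and let $\e_j\to0$. By Lemmas \ref{l41} and \ref{l42} there are $\xi_j\in C_c^\infty$ such that $\psi_j=\eta+\xi_j$ satisfies $I_{\e_j}(\psi_j)\to0$.

On $\E$ the metrics $g_{\e_j}$ are uniformly equivalent to $g_0$. Since $m\ge3$, Hardy's inequality holds along each ray $r\ge r_0$ for functions which vanish for large $r$. Combining it with Kato's inequality and (\ref{eta}), we get
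\begin{equation}\label{hardy}
\int_\E\frac{|\xi_j|^2}{r^2}\le C\int_\E|\nabla^{\e_j}\xi_j|^2\le C.
\end{equation}

On compact sets, $g_{\e_j}\to\tg$ smoothly. Apply the Poincar\'e inequality to $|\psi_j|$ on connected compact domains which meet $\E$ in a fixed open set. Together with (\ref{hardy}), it shows that $\psi_j$ is bounded in $H^1_{loc}(\hat\Sg)$. A subsequence converges weakly to a spinor $\psi$ with
$$\tn\psi=0,\qquad\int_\E r^{-2}|\psi-\eta|^2<\infty.$$

Let $\psi_0$ run through a basis. A nonzero constant spinor does not belong to $L^2(\E,r^{-2})$, so the resulting parallel spinors are linearly independent. They therefore trivialize the spinor bundle, whose holonomy is then trivial. Clifford multiplication is a parallel embedding of the tangent bundle into the endomorphisms of the spinor bundle. Hence the holonomy of $\tg$ is trivial as well.
\end{proof}

The forms $\theta^\alpha$ are closed. For $\lambda\in\Lambda$, let $\Pi(\lambda)\in\R^n$ be the integral of $\theta$ over the loop $t\mapsto(x,z+t\lambda)$, $0\le t\le1$, in $\E$. It does not depend on $(x,z)$. As $|x|\to\infty$, the metric $\tg$ tends to $g_0$ and its Christoffel symbols tend to zero. So the components of the velocity of this loop in the coframe $\theta$ are constant up to $o(1)$, and
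\begin{equation}\label{period}
|\Pi(\lambda)|=|\lambda|.
\end{equation}

The next lemma is the place where $k\ge1$ is used. For $k=0$ the case excluded in its proof is the non-extreme Reissner--Nordstr\"om family.

\begin{lemma}\label{l52}
We have $\varrho=0$, $P=0$, $\partial\Sg=\emptyset$ and $\phi=\pm(1-V)$ for one choice of sign. Moreover $\tg=V^{\frac2{n-2}}g$, and $1/V$ is $\tg$-harmonic.
\end{lemma}

\begin{proof}
Suppose first that $V=1$ at some point. Then $f_+=f_-=2$ there, so Lemma \ref{l31} gives $V\equiv1$, $\phi\equiv0$ and $\partial\Sg=\emptyset$. Thus $g=\tg$ is flat, and (\ref{scal}) and $(H_4)$ give $\varrho=0$ and $P=0$. All claims hold in this case.

We may therefore assume $V<1$, and we work in the interior of $\Sg$. Since $\tg$ is flat, $\mathcal Lw=0$. Lemma \ref{l32} then gives $X=0$ and $\varrho=0$, and so $P=0$.

\medskip
{\it Step 1.} We express $V$ and $\phi$ through one harmonic function.

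Let $U=1-V^2+\phi^2>0$. A computation from (\ref{X}) shows that
$$Vf_+f_-X=(1-V^2-\phi^2)\nabla\phi+2V\phi\nabla V=U\nabla\phi-\phi\nabla U.$$
Hence $2\phi=qU$ for a constant $q$. Put $u=U/(f_+f_-)>0$ and $c=1-q^2$. Since
$$\frac1{f_+}+\frac1{f_-}=1+u,\qquad\frac1{f_-}-\frac1{f_+}=\frac{2\phi}{f_+f_-}=qu,$$
we obtain
\begin{equation}\label{param}
\frac2{f_\pm}=1+(1\mp q)u,\qquad H:=w^{-2}=1+2u+cu^2,\qquad V=\frac{1-cu^2}{H}.
\end{equation}
By (\ref{lapf}),
$$\dv\Big(f_+f_-\nabla\frac1{f_\pm}\Big)=\mp f_\mp\,X\cdot\nabla\log f_\pm=0.$$
This says that $1/f_\pm$ are $\tg$-harmonic, and therefore so is $u$.

\medskip
{\it Step 2.} We show that $c=0$.

Let ${}^\circ$ denote the trace-free part. We have $g=H^{\frac2{n-2}}\tg$ with $\tg$ flat. The usual conformal transformation rules give
\begin{align*}
\Ric^\circ&=\Big(-\tn^2\log H+\frac{(d\log H)^2}{n-2}\Big)^\circ,\\
\frac{(\nabla^2V)^\circ}{V}&=\Big(\tn^2\log V+(d\log V)^2-\frac{2\,d\log H\,d\log V}{n-2}\Big)^\circ,
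\end{align*}
where products of one-forms are symmetrized. Put $\ell=\log(HV)=\log(1-cu^2)$. The trace-free part of the last equation in (\ref{sys}) becomes
$$\Big(-\tn^2\ell+\frac{d\ell^2}{n-2}-\frac{n-1}{n-2}\,\frac{dV^2-d\phi^2}{V^2}\Big)^\circ=0.$$
By (\ref{param}), $dV^2-d\phi^2=df_+\,df_-=4cH^{-2}du^2$. Substituting this and the formula for $\ell$, we arrive at
\begin{equation}\label{tracefree}
\frac{2c}{1-cu^2}\Big(u\tn^2u-\frac n{n-2}\,du^2\Big)^\circ=0.
\end{equation}

Suppose that $c\ne0$, and let $y=u^{-\frac2{n-2}}$. Then (\ref{tracefree}) says that $\tn^2y=\beta\tg$ for some function $\beta$. As $\tg$ is flat, $\beta$ is constant. The harmonicity of $u$ gives $y\tilde\Delta y=\frac n2|\tn y|^2$, that is, $|\tn y|^2=2\beta y$. Since $y\to\infty$ at infinity in $\E$, we conclude that $\beta>0$.

The function $\theta^\alpha(\tn y)$ has differential $\beta\theta^\alpha$. So every $\theta^\alpha$ is exact in the interior of $\Sg$, and $\Pi=0$. This contradicts (\ref{period}), because $\Lambda\ne\{0\}$. Hence $c=0$.

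\medskip
Now $q=\pm1$, and (\ref{param}) gives $f_\pm\equiv2$ for the corresponding sign. By Lemma \ref{l31}, $\partial\Sg=\emptyset$. Finally (\ref{param}) gives $w^2=V$ and $1/V=1+2u$.
\end{proof}

It remains to identify the flat manifold $(\Sg,\tg)$. For asymptotically flat solutions the corresponding step was carried out in \cite{CN,Lu}. The parallel coframe allows a direct argument here.

\begin{lemma}\label{l53}
Adding one point to each cylindrical end turns $(\Sg,\tg)$ into a smooth complete flat manifold.
\end{lemma}

\begin{proof}
By $(H_3)$ and Lemma \ref{l52}, on such an end $\tg$ is uniformly equivalent to $e^{-\frac{2s}{n-2}}(ds^2+g_Y)$. Every loop in the end is thus homotopic to arbitrarily short loops, so the periods of $\theta$ vanish there. Hence $\theta=d\Phi$, where $\Phi:[0,\infty)\times Y\to\R^n$ is a local isometry. The diameter of $\{s\ge s_0\}$ tends to $0$ as $s_0\to\infty$, so we may arrange that $\Phi\to0$ as $s\to\infty$.

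The zeros of $\Phi$ are isolated. Choose $s_0$ such that $\Phi\ne0$ on $\{s=s_0\}$, and choose $0<\delta<\min_{s=s_0}|\Phi|$. Then $\Phi$ is a proper local isometry from
$$W=\{s>s_0,\ 0<|\Phi|<\delta\}$$
to the punctured ball $B_\delta^*\subset\R^n$. It is therefore a covering map. Since $B_\delta^*$ is simply connected, each component of $W$ is mapped isometrically onto $B_\delta^*$.

For large $s_1$, the set $\{s\ge s_1,\ \Phi\ne0\}$ is connected and contained in $W$. So it lies in a single component $W_0$. If $\Phi$ had a zero with $s>s_1$, the image of a small neighbourhood of that zero would meet the image of points with arbitrarily large $s$. This is impossible, because $\Phi$ is injective on $W_0$.

After increasing $s_1$, we thus have $\{s\ge s_1\}\subset W_0$. The open set $\Phi(\{s>s_1\})$ accumulates at $0$, and its boundary in $B_\delta^*$ is the compact set $\Phi(\{s=s_1\})$. So it is a punctured neighbourhood of $0$, and we can fill in the puncture. The only remaining end is $\E$, where $\tg$ is complete.
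\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Let $\bar\Sg=\Sg\cup\{y_1,\dots,y_l\}$ be the manifold given by Lemma \ref{l53}. It is complete and flat with trivial holonomy. Hence $\bar\Sg=\R^n/\Lambda'$, where the discrete group of translations $\Lambda'$ is the group of periods of $\theta$.

Since $\bar\Sg$ is noncompact and $\bar\Sg\setminus\E$ is bounded, every loop can be translated into $\E$. So $\Pi:\Lambda\to\Lambda'$ is onto, and it preserves lengths by (\ref{period}). Therefore $\bar\Sg$ is isometric to $\R^m\times T^k$.

By Lemma \ref{l52}, the function $H=1/V$ is positive and harmonic on $\bar\Sg\setminus\{y_1,\dots,y_l\}$. It tends to $1$ at infinity, and to $+\infty$ at each $y_j$ by $(H_3)$. B\^ocher's theorem says that near $y_j$ it is the sum of a smooth harmonic function and $\mu_j|y-y_j|^{2-n}$, with $\mu_j>0$. Consequently $H-1-\sum_j\mu_jG(\cdot-y_j)$ is harmonic on $\bar\Sg$ and tends to $0$ at infinity. It vanishes by the maximum principle, which proves (\ref{MP}).

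Conversely, for the solutions (\ref{MP}) we have $h=(H^{\frac2{n-2}}-1)g_0$. Formula (\ref{adm}) gives
$$16\pi M=-\frac{2(n-1)}{n-2}\oint\partial_rH=16\pi M_K.$$
Hence $\Theta=0$ by (\ref{smarr}). Also $\phi=\pm(1-V)$ gives $|Q|=M_K=M$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The solutions (\ref{MP}) have no boundary, so $\Theta>0$ by Theorems \ref{th1} and \ref{th2}. In vacuum $V$ is harmonic, and $|\nabla V|=\kappa_j$ on the $j$-th boundary component. The divergence theorem gives
$$M_K=\frac{n-1}{8\pi(n-2)}\sum_j\kappa_j\mathcal A_j>0.$$
Both assertions now follow from $M=M_K+\Theta/(n-2)$.
\end{proof}

\end{document}
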